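\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\der}{\mathrm{d}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\aabs}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\inte}{\operatorname{int}}

\title[Broken ray transform, one ray at a time]{Broken ray transform with a convex obstacle, one ray at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ilmavirta and Salo: on a nonpositively curved surface with a convex reflecting obstacle, the broken ray transform is injective. The proof rests on an energy inequality along a single broken ray. This inequality supplies both the positivity and the one derivative bound that the argument needs. As a result we need no estimates for Jacobi fields, no Lipschitz regularity for the transport equation, and no approximation near the obstacle.
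\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Basic setup}
This article is about X-ray tomography in a medium that contains a mirror. As a model, let $M$ be a planar disc from which a smaller convex domain has been removed. Rays enter through the outer circle, possibly bounce off the obstacle, and leave again. One measures the integrals of an unknown function $f$ over these rays and asks whether they determine $f$. Data of this kind appear in inverse boundary value problems where part of the boundary is inaccessible~\cite{E,KS}.

In the model case, Helgason's support theorem recovers $f$ from the rays that miss the obstacle. For general smooth metrics on surfaces one uses energy estimates instead. This method goes back to Mukhometov~\cite{M}, who also applied it to reflected rays (see the account in~\cite{IS}), and Eskin~\cite{E} used it for obstacles in the plane. Ilmavirta and Salo~\cite{IS} proved injectivity on nonpositively curved surfaces with a convex obstacle. Their theorem was extended to tensor fields in all dimensions by Ilmavirta and Paternain~\cite{IP}, and to twisted geodesics by Jathar, Kar and Railo~\cite{JKR}. A survey is given in~\cite{JR}.

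The proof in~\cite{IS} has three parts, and \cite{IP,JKR} follow the same plan. First, one derives a Pestov identity on the unit circle bundle and analyses its boundary terms under reflection. Second, one shows that the solution $u$ of the transport equation is Lipschitz up to the boundary. This requires growth estimates for Jacobi fields along broken rays and the boundary values of $f$. Third, one extends the identity to such functions by approximation.

We replace the first part by an integration by parts in one variable, and the other two then become unnecessary. Along each ray, the angular derivative $y=Vu$ solves a second order ordinary differential equation with zero boundary values, whose source is a derivative of $f$. Multiplying the equation by $y$ gives an inequality to which every reflection contributes with a good sign. The same inequality bounds $y$, however close to tangential the reflections are. No other derivative of $u$ has to be estimated.

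\subsection{Main result}
Let $(M,g)$ be a compact oriented smooth Riemannian surface with smooth boundary. We divide the components of $\partial M$ into two disjoint sets: $E$, where measurements are made, and $R$, where rays reflect. Let $\nu$ be the outer unit normal and $SM$ the unit circle bundle. The parts of $SM$ over $E$ and $R$ are denoted by $SE$ and $SR$. We split $SE$ into $E_+$, $E_0$ and $E_-$ according to the sign of $\ip{v}{\nu}$, and $SR$ likewise. The reflection map on $SR$ is $\rho(x,v)=(x,v-2\ip{v}{\nu}\nu)$.

A \emph{broken ray} is a unit speed curve that is geodesic in $\inte M$ and whose velocity changes by $\rho$ when it meets $R$. A tangential contact with $R$ counts as a reflection. We write $\gamma_{x,v}$ for the broken ray issued from $(x,v)$ and $\tau(x,v)$ for the first positive time at which it is on $E$, with $\tau=0$ on $E_+\cup E_0$. The \emph{broken ray transform} of $f\colon M\to\R$ is the collection of the integrals of $f$ over all broken rays from $E$ to $E$.

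\begin{theorem}[{\cite[Theorem 1]{IS}}]
\label{thm:main}
Assume that
\begin{enumerate}
\item\label{c:convex} the boundary is strictly convex at $E$,
\item\label{c:curv} the Gaussian curvature satisfies $K\leq0$,
\item\label{c:tang} for some $a\in(0,1]$, no broken ray has two reflections with $\abs{\ip{\dot\gamma}{\nu}}<a$, and
\item\label{c:time} $\tau\leq L$ on $\inte SM$ for some constant $L$.
\end{enumerate}
If $f\in C^2(M)$ has vanishing broken ray transform, then $f=0$.
\end{theorem}

\begin{remark}
The standing assumption of~\cite{IS} that $M$ lies in a disc is not used here. The proof also works for $f\in C^1(M)$; see Remark~\ref{rmk:C1}.
\end{remark}

Several ingredients are borrowed. From~\cite{IS} we take the transport equation, the observation that condition~\eqref{c:tang} makes the obstacle convex, and the reversal of rays in Section~\ref{sec:reg}. For unbroken geodesics it is standard to interpret two of the terms in the Pestov identity as an index form by means of Santal\'o's formula~\cite{PSU,S}. The monotonicity of $y\dot y$ at reflections is familiar for Jacobi fields in dispersing billiards~\cite{Si,W}. Santal\'o's formula for billiards is also known~\cite{St}. What appears to be new is to carry out the whole energy estimate on one ray, and to let it produce the bound that justifies integrating over all rays. We prove everything we use beyond textbook Riemannian geometry.

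Section~\ref{sec:prelim} collects general facts about the circle bundle and broken rays. In Section~\ref{sec:outline} we deduce Theorem~\ref{thm:main} from two lemmas, which are proved in Sections~\ref{sec:ray} and~\ref{sec:reg}. Conditions \eqref{c:convex}--\eqref{c:time} are assumed throughout.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The circle bundle}
We follow the conventions of \cite[Section 3.5]{PSU}. Let $v^\perp$ be $v$ rotated counterclockwise by a right angle. The geodesic vector field $X$ and the field $X_\perp$ are the horizontal lifts to $SM$ of $v$ and $-v^\perp$, and $V$ generates the rotation of the fibres. They satisfy
\begin{equation}
\label{eq:comm}
[X,V]=X_\perp,\qquad [V,X_\perp]=X,\qquad [X,X_\perp]=-KV.
\end{equation}
The volume form $\Omega$ with $\Omega(X,X_\perp,V)=1$ is invariant under the geodesic flow. It defines the Liouville measure $\der\Sigma$, the product of area on $M$ and angle on the fibres. Functions on $M$ are regarded as functions on $SM$.

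Parametrize $\partial M$ by arclength $s$ so that its unit tangent $T$ satisfies $T^\perp=-\nu$. The signed curvature $\kappa$ is defined by $D_sT=\kappa T^\perp$. Writing $v=\cos\theta\,T+\sin\theta\,T^\perp$ gives coordinates $(s,\theta)$ on $\partial SM$. The inward vectors are those with $0<\theta<\pi$, and $\rho(s,\theta)=(s,-\theta)$. Since $T=\cos\theta\,v-\sin\theta\,v^\perp$ and $D_sv=\kappa v^\perp$, we have
\begin{equation}
\label{eq:frame}
\partial_s=\cos\theta\,X+\sin\theta\,X_\perp+\kappa V,\qquad \partial_\theta=V.
\end{equation}

\subsection{Broken rays}
\label{sec:rays}
Condition~\eqref{c:tang} implies that $\kappa\leq0$ on $R$. Indeed, suppose $\kappa(x)>0$ at some $x\in R$, and let $r(t)$ be the signed distance to $R$ along the geodesic leaving $x$ at a small angle $\theta>0$. Then $r(0)=0$, $\dot r(0)=\sin\theta$ and $\ddot r=-\kappa(x)+O(t+\theta)$. So the geodesic returns to $R$ in time $O(\theta)$ with $\dot r=O(\theta)$, which contradicts~\eqref{c:tang}.

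By~\eqref{c:time}, every point of $\inte SM$ lies on a broken ray from $E$ to $E$ of length at most $L$. By~\eqref{c:convex}, this ray is transversal to $E$ at both ends. It has finitely many reflections, because each reflection with $\abs{\ip{\dot\gamma}{\nu}}\geq a$ is followed by a geodesic segment whose length is bounded from below. We call the ray \emph{regular} if none of its reflections is tangential.

Write $\varphi_t(z)=(\gamma_z(t),\dot\gamma_z(t))$ for $z\in SM$. As long as a ray meets $\partial M$ only transversally, the implicit function theorem shows that the times, points and directions at which it does so depend smoothly on $z$. In particular, the initial vectors of the regular rays form an open set $\Gamma\subset E_-$. For a function $F$ on $SM$ and $z\in\Gamma$ we write $\int_{\gamma_z}F=\int_0^{\tau(z)}F(\varphi_t(z))\,\der t$.

\begin{lemma}[Santal\'o's formula]
\label{lma:santalo}
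Almost every point of $SM$ lies on a regular ray. If $F$ is bounded and measurable on $SM$, then
\[
\int_{SM}F\,\der\Sigma=\int_\Gamma\Big(\int_{\gamma_z}F\Big)\der\mu(z),
\qquad \der\mu=\sin\theta\,\der s\,\der\theta .
\]
\end{lemma}

\begin{proof}
The vectors whose unbroken geodesics run into the curve $R_0$ form a null set $Z$, since they lie in a smooth image of $R_0\times\R$. If the ray from $z\in\inte SM$ has a tangential reflection, then $\varphi_q(z)\in Z\cap\inte SM$ for some rational $q>0$ preceding the first one, and $\varphi_q$ is a local diffeomorphism near $z$. Hence such $z$ form a null set. Reversing the rays proves the first claim.

Thus $\Psi(t,z)=\varphi_t(z)$ maps $\{z\in\Gamma,\ 0<t<\tau(z)\}$ injectively onto a set of full measure. Away from the reflection times $\Psi$ is smooth, with Jacobian $\omega(\partial_s\Psi,\partial_\theta\Psi)$, where $\omega=\Omega(X,\cdot,\cdot)$. By~\eqref{eq:frame}, $\omega$ restricts to $\sin\theta\,\der s\wedge\der\theta$ on $\partial SM$. So the Jacobian is $\sin\theta$ at $t=0$, and it is constant between reflections by the invariance of $\Omega$. At a reflection, add multiples of $X$ to the one-sided limits of $\partial_s\Psi$ and $\partial_\theta\Psi$ to make them tangent to $SR$; this does not change the Jacobian. The vectors before and after the reflection then correspond under $\rho$, which preserves $\sin\theta\,\der s\wedge\der\theta$. Hence the Jacobian is constant along the whole ray, and the formula is a change of variables.
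\end{proof}

\section{Outline of proof of Theorem~\ref{thm:main}}
\label{sec:outline}

From now on, let $f\in C^2(M)$ have vanishing broken ray transform, and put
\[
u(x,v)=\int_0^{\tau(x,v)}f(\gamma_{x,v}(t))\,\der t .
\]
The definition and the hypothesis on $f$ give
\begin{equation}
\label{eq:transport}
Xu=-f,\qquad u=0\ \text{ on }SE,\qquad u=u\circ\rho\ \text{ on }SR.
\end{equation}
The main step is the following statement about a single ray.

\begin{lemma}
\label{lma:ray}
Every regular ray $\gamma$ satisfies
\[
\int_\gamma (Vu)(X_\perp f)\geq0
\qquad\text{and}\qquad
\abs{Vu}\leq L^2\aabs{\der f}_\infty\ \text{ along }\gamma .
\]
\end{lemma}

The only regularity we need is local and involves no estimates.

\begin{lemma}
\label{lma:reg}
The function $u$ is $C^2$ in $\inte SM$. It is also $C^2$ up to the boundary near the points $(\gamma(t),\dot\gamma(t\pm))\in\partial SM$ of any regular ray $\gamma$.
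\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $Vf=0$, the relations~\eqref{eq:comm} give $VX_\perp f=Xf$. Consider on $\inte SM$ the function
\[
F=V(uX_\perp f)=(Vu)(X_\perp f)+uXf .
\]
It is continuous by Lemma~\ref{lma:reg}. It is bounded, because $\abs{u}\leq L\aabs{f}_\infty$ and the bound of Lemma~\ref{lma:ray} holds almost everywhere. Being an angular derivative, $F$ integrates to zero over each fibre. By Fubini's theorem, $\int_{SM}F\,\der\Sigma=0$.

Now let $\gamma$ be a regular ray. By~\eqref{eq:transport}, the product $uf$ is continuous along $\gamma$, vanishes at both ends, and has derivative $uXf-f^2$. Hence $\int_\gamma uXf=\int_\gamma f^2$, and Lemma~\ref{lma:ray} gives
\[
\int_\gamma F\geq\int_\gamma f^2 .
\]
Integrating over all regular rays by Lemma~\ref{lma:santalo}, we obtain
\[
0=\int_{SM}F\,\der\Sigma\geq\int_{SM}f^2\,\der\Sigma .
\]
Therefore $f=0$.
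\end{proof}

\section{Proof of Lemma~\ref{lma:ray}}
\label{sec:ray}

Let $\ell\leq L$ be the length of $\gamma$, and let $y(t)$ and $h(t)$ be the values of $Vu$ and $X_\perp f$ at $(\gamma(t),\dot\gamma(t))$. By Lemma~\ref{lma:reg} we may apply~\eqref{eq:comm} to $u$. Since $Xu=-f$ and $Vf=0$, this gives
\begin{equation}
\label{eq:system}
X(Vu)=X_\perp u,\qquad X(X_\perp u)=-KVu-X_\perp f .
\end{equation}
Thus, on each closed geodesic segment of $\gamma$, we have $\dot y=X_\perp u$ and
\begin{equation}
\label{eq:ode}
\ddot y+Ky=-h .
\end{equation}
Moreover $y(0)=y(\ell)=0$, because $u$ vanishes on $SE$ and $V$ is tangent to $SE$.

Consider a reflection with incoming vector $(s,-\theta)$ and outgoing vector $(s,\theta)$, where $0<\theta<\pi$. We mark the values before and after it by the subscripts $-$ and $+$. On $SR$ the function $u$ is even in $\theta$, so $\partial_\theta u$ is odd and $\partial_su$ is even. By~\eqref{eq:frame}, these two facts read $y_-=-y_+$ and
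\[
-f\cos\theta+\dot y_+\sin\theta+\kappa y_+=-f\cos\theta-\dot y_-\sin\theta+\kappa y_- .
\]
It follows that $(\dot y_++\dot y_-)\sin\theta=-2\kappa y_+$. As $\kappa\leq0$, the jump of $y\dot y$ is
\begin{equation}
\label{eq:jump}
y_+\dot y_+-y_-\dot y_-=y_+(\dot y_++\dot y_-)=-\frac{2\kappa y_+^2}{\sin\theta}\geq0 .
\end{equation}

Multiply~\eqref{eq:ode} by $y$ and integrate by parts on each segment. Using~\eqref{eq:jump} and $K\leq0$, we find
\begin{equation}
\label{eq:energy}
\int_0^\ell yh\,\der t
=\int_0^\ell(\dot y^2-Ky^2)\,\der t-\sum_{\text{reflections}}\frac{2\kappa y_+^2}{\sin\theta}
\geq\int_0^\ell\dot y^2\,\der t .
\end{equation}
This proves the first claim.

For the second, note that $\abs{y}$ is continuous across reflections and vanishes at $t=0$. So $m=\max\abs{y}$ is finite and at most $\int_0^\ell\abs{\dot y}\,\der t$. By the Cauchy--Schwarz inequality and~\eqref{eq:energy},
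\[
m^2\leq L\int_0^\ell\dot y^2\,\der t\leq L\int_0^\ell yh\,\der t\leq L^2m\aabs{\der f}_\infty .
\]
Hence $m\leq L^2\aabs{\der f}_\infty$. \qed

\begin{remark}
Adding $\int_\gamma uXf=\int_\gamma f^2$ to the equality in~\eqref{eq:energy} gives a one-ray version of the Pestov identity with boundary terms of~\cite{IS}. The factor $1/\sin\theta$ in~\eqref{eq:jump} is the singularity that makes Jacobi fields large near tangential reflections. Here it occurs only in a nonnegative term, which is discarded.
\end{remark}

\section{Proof of Lemma~\ref{lma:reg}}
\label{sec:reg}

Suppose that the ray issued from $z\in SM$ meets $\partial M$ only transversally, including at time zero if $z\in\partial SM$. By the smooth dependence noted in Section~\ref{sec:rays}, near $z$ the function $u$ is a finite sum of integrals of $f$ over smoothly varying geodesic segments. (If $z\in E_+\cup R_+$, the first of these has length zero at $z$.) So $u$ is $C^2$ in a neighbourhood of $z$ in $SM$. This covers all points of regular rays.

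Now let $(x,v)$ be any point of $\inte SM$. The rays $\gamma_{x,v}$ and $\gamma_{x,-v}$ are the two halves of one broken ray from $E$ to $E$, over which $f$ integrates to zero. Therefore
\[
u(x,v)=-u(x,-v)\qquad\text{on }\inte SM .
\]
By condition~\eqref{c:tang}, at least one of the two halves has no tangential reflection. Hence $u$ is $C^2$ near one of the points $(x,\pm v)$, and by the symmetry it is $C^2$ near both. \qed

\begin{remark}
\label{rmk:C1}
If $f$ is only $C^1$, the same argument proves Lemma~\ref{lma:reg} with $C^1$ in place of $C^2$. Second derivatives were used only to obtain~\eqref{eq:system}, and they can be avoided there. Locally in $\inte SM$ and for small $t$ we have $u\circ\varphi_t=u-\int_0^tf\circ\varphi_r\,\der r$, and so $\varphi_t^*\der u=\der u-\int_0^t\varphi_r^*\der f\,\der r$. Evaluate this on $\varphi_t^*Y$, where $Y$ is a smooth vector field, and differentiate at $t=0$. We find that $Yu$ is differentiable along the flow, with $X(Yu)=[X,Y]u-Yf$. The choices $Y=V$ and $Y=X_\perp$ give~\eqref{eq:system}. Thus Theorem~\ref{thm:main} holds for $f\in C^1(M)$.
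\end{remark}

\end{document}
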